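\documentclass[aps,prd,nofootinbib,floatfix,onecolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eq#1{{Eq.~(\ref{#1})}}
\def\cS{{\cal S}}
\def\cN{{\cal N}}
\def\nn{\langle n \rangle}

\begin{document}

\title{Particle creation and the emergence of classicality in\\ time dependent oscillators: An exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A field mode in a time dependent background is often called classical when the correlation coefficient $\cS$ of its coordinate and momentum (the classicality parameter) approaches $\pm1$. Mahajan and Padmanabhan argued, from toy models and an asymptotic approximation for Gaussian states, that this goes together with late time particle creation. We treat the question without approximation, for an arbitrary positive mass $m(t)$ and frequency $\omega(t)$ and for every state with finite second moments. The answer is governed by a critical number $\kappa$, the supremum of the factors by which $\omega$ can be multiplied while the classical solutions remain non-oscillatory. If $\kappa<1$, then $\liminf|\cS|\le\kappa$ in every state, however many particles are created. If $\kappa>1$, then $|\cS|\to1$ in every state, unless $1/m$ and $m\omega^2$ are both integrable, and the correlation and the particle number grow with an exponent of at least $\sqrt{1-\kappa^{-2}}$. Both bounds are attained, and both outcomes occur at $\kappa=1$. We also find exactly what must be added to particle creation to make it equivalent to classicality. For any finite number of coupled oscillators with $\kappa>1$, we give a formula for the number of canonical correlations which tend to unity. Applied to a flat Friedmann universe, the results give a critical wavenumber separating the modes which become classical from those which do not.
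\end{abstract}

\maketitle

\section{Introduction and Motivation}

Each Fourier mode of a free field in a homogeneous background is an oscillator whose mass $m(t)$ and frequency $\omega(t)$ are set by that background. The background excites the oscillator, which is described as particle creation. It also builds up a correlation between the coordinate $q$ and the momentum $p$, which is often described as the emergence of classicality. The two effects appear together in the familiar examples, and one would like to know how they are related in general.

Mahajan and Padmanabhan~\cite{mp1} put this question in a precise form. They measured the particle content by the mean number $\nn$ of instantaneous quanta, and classicality by the correlation coefficient $\cS$ of $q$ and $p$. (This coefficient, or an equivalent quantity, also appears in~\cite{dkm,morikawa}.) Their main conclusion was that late time particle creation always comes with growth of $\cS$. The evidence was a set of toy models and an approximate solution, for a pure Gaussian state of unit mass, in the limit of a divergent adiabaticity parameter $\epsilon$. A sequel~\cite{mp2} added examples from field theory. This leaves three questions open.

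(1) Does $\nn\to\infty$ force $|\cS|\to1$ in a general background? If it does not, what does it force?

(2) Which backgrounds lead to $|\cS|\to1$, and how fast? A general background is neither adiabatic nor strongly non-adiabatic, and $\epsilon$ need not have a limit or even a fixed sign. One would like a criterion which covers such cases and does not refer to the initial state.

(3) What happens when several oscillators are coupled, and no fixed choice of normal modes separates them?

A good deal is known in special situations. For inverted oscillators and inflationary modes, the correlation is traced to the dominance of one classical solution over the other~\cite{gp,ps}, and this extends to non-vacuum states~\cite{lps}. Miji\'c~\cite{mijic} gave sufficient conditions of this kind in terms of the solved mode functions, and located the limiting mass $3H/2$ in de Sitter space. Adiabatic perturbations in an ekpyrotic phase are known not to become classical~\cite{tseng,bl}. Ashtekar, Corichi and Kesavan~\cite{ack} showed that several commonly used notions of classicality are inequivalent. Coupled oscillators were studied in~\cite{lpp}, and by Chandran, Rajeev and Shankaranarayanan~\cite{crs}, who classify the behavior of subsystems by the limiting frequencies of the normal modes. We are not aware of a result which answers the three questions for arbitrary time dependence.

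We shall show that the relevant property of the background is a single number $\kappa$, which is essentially the oscillation constant of Sturm--Liouville theory~\cite{hille,hartman}. Below $\kappa=1$, this number is itself the sharp upper bound on the correlation which any state can maintain. Above $\kappa=1$ every state becomes classical, apart from one explicit class of backgrounds, and $\kappa$ fixes the slowest possible rate. The non-adiabatic limit of~\cite{mp1} is the extreme case $\kappa=\infty$. The tools we use from the theory of differential equations are old, and are credited where they enter.

The plan of the paper is as follows. Section~\ref{sec:form} derives the exact identities we need and introduces $\kappa$. Section~\ref{sec:late} answers the first two questions, in the statements labeled (I)--(III), and applies them to cosmology. Section~\ref{sec:many} deals with coupled oscillators, in the statements (IV) and (V). Section~\ref{sec:disc} collects the conclusions and their limitations, and the longer proofs are in the Appendix. We use units with $\hbar=c=1$.

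\section{Evolution of the second moments: General formalism}\label{sec:form}

We consider the Hamiltonian
\beq
H=\tfrac12A(t)p^2+\tfrac12B(t)q^2,\qquad A=\frac1m,\quad B=m\omega^2,
\eeq
on an interval $t_0\le t<T$, where $T$ may be finite or infinite. All limits refer to $t\to T$, and integrals without limits extend over the whole interval. The functions $m$ and $\omega$ are positive and continuous. We assume them to be continuously differentiable only when we mention the adiabaticity parameter
\beq
\epsilon=\frac1\omega\frac{d}{dt}\ln(m\omega).
\eeq
The canonical transformation $(q,p)\to(p,-q)$ interchanges $A$ and $B$. We will call this {\it duality}.

\subsection{Particle content and the classicality parameter}

The state may be any density matrix with finite second moments. The means of $q$ and $p$ follow a classical trajectory, and we subtract them throughout. Let $Q=\langle q^2\rangle$, $P=\langle p^2\rangle$ and $C=\frac12\langle qp+pq\rangle$. The Heisenberg equations $\dot q=Ap$, $\dot p=-Bq$ give
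\beq
\dot Q=2AC,\qquad \dot P=-2BC,\qquad \dot C=AP-BQ. \label{mom}
\eeq
Hence $\Delta=(QP-C^2)^{1/2}$ is constant, and $\Delta\ge1/2$ by the uncertainty relation. We write the classicality parameter as
\beq
\cS=\frac{C}{\sqrt{QP}}=\frac{K}{\sqrt{1+K^2}}=\tanh\chi,\qquad K\equiv\frac C\Delta\equiv\sinh\chi .
\eeq
It changes sign under duality. The particle number is defined by $\langle H\rangle=(\nn+\frac12)\omega$, and it is convenient to use
\beq
\cN\equiv\frac{\nn+\frac12}{\Delta}=\frac{AP+BQ}{2\omega\Delta}. \label{defN}
\eeq
For the Gaussian states of~\cite{mp1} one has $\cN=2\nn+1$, and $K$ is the quantity denoted there by ${\cal J}\sigma^2$.

Since $(AP+BQ)^2-(AP-BQ)^2=4\omega^2(\Delta^2+C^2)$, the last of Eqs.~(\ref{mom}) gives
\beq
\cN^2=1+K^2+\left(\frac{\dot K}{2\omega}\right)^2. \label{NK}
\eeq
So $|\cS|\to1$ requires $\nn\to\infty$, as was concluded in~\cite{mp2}. In the other direction, a large particle number tells us only that the correlation is {\it either large or rapidly changing}.

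A second relation comes from the ratio of the spreads, $u=\sqrt{P/Q}$. Using $C/Q=\cS u$ and $C/P=\cS/u$ in \eq{mom}, we find
\beq
\dot u=-\cS\,(Au^2+B),\qquad \dot\chi=Au-\frac Bu. \label{uchi}
\eeq
Any initial values $u>0$ and $\chi$ are realized by a pure Gaussian state. (For such a state, $\cS$ is the cosine of the difference between the first and second phases of the classical equation, in the terminology of Bor\r{u}vka~\cite{boruvka}.) The first of Eqs.~(\ref{uchi}) is the Riccati equation of the classical oscillator, with its right hand side multiplied by $\cS$. This suggests comparing the given oscillator with those obtained by rescaling its frequency.

\subsection{The critical number of the background}\label{sec:kappa}

For $\lambda>0$, consider the classical equation
\beq
\frac{d}{dt}(m\dot f)+\lambda^2m\omega^2f=0. \label{lam}
\eeq
It is called {\it non-oscillatory} if its non-zero solutions have only finitely many zeros in $[t_0,T)$. This holds if and only if there is a continuously differentiable real function $W$, on some interval $[t_1,T)$, with
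\beq
\dot W+\lambda\,(AW^2+B)\le0. \label{ric}
\eeq
This is standard~\cite{hartman}, but we recall the reason because we need it later. If $f$ is a solution without zeros in $[t_1,T)$, then $W=m\dot f/\lambda f$ gives equality. Conversely, for any $f$ and $W$ one has Picone's identity
\beq
A^{-1}\dot f^2-\lambda^2Bf^2=A^{-1}(\dot f-\lambda AWf)^2+\lambda\frac{d}{dt}(Wf^2)-\lambda\left[\dot W+\lambda(AW^2+B)\right]f^2. \label{picone}
\eeq
If \eq{ric} holds and a solution $f$ has two zeros in $[t_1,T)$, integration between them gives $\dot f=\lambda AWf$, and so $f\equiv0$.

If \eq{ric} holds for one value of $\lambda$, it holds for all smaller ones. We define the {\it critical number}
\beq
\kappa=\sup\{\lambda>0:\ \text{\eq{lam} is non-oscillatory}\},
\eeq
with $\kappa=0$ if there is no such $\lambda$. It depends only on the late time behavior of the background. It is also invariant under duality: $W$ is strictly decreasing, hence eventually non-zero, and $-1/W$ then satisfies \eq{ric} with $A$ and $B$ interchanged.

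By \eq{picone}, the inequality (\ref{ric}) implies
\beq
\int A^{-1}\dot f^2\,dt\ \ge\ \lambda^2\int Bf^2\,dt \label{hardy}
\eeq
for all piecewise continuously differentiable $f$ of compact support in $(t_1,T)$. In turn, \eq{hardy} implies $\kappa\ge\lambda$, since a solution belonging to a smaller $\lambda$ would violate it if taken between two zeros.

One class of backgrounds has to be set apart. We call the background {\it frozen} if
\beq
\int\left(\frac1m+m\omega^2\right)dt<\infty .
\eeq
The classical evolution matrix then converges to a matrix of unit determinant. The same is true for \eq{lam} with any $\lambda$, so $\kappa=\infty$. The moments $Q,P,C$ have finite limits, and the limits of $Q$ and $P$ are positive because $QP\ge\Delta^2$. Therefore $\cS$ tends to a value strictly between $-1$ and $1$, and every such value is reached from some initial state. On the other hand $2\Delta\cN=P/m\omega+m\omega Q$, so $\nn\to\infty$ exactly when $|\ln m\omega|\to\infty$. (The divergence of $\nn$ when $\omega$ vanishes at a finite time~\cite{rcp} is of this type.) Frozen backgrounds do not arise if, as in~\cite{mp1}, one sets $m=1$ and also lets $t\to\infty$.

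The critical number can be estimated without solving any equation. If the background is not frozen, then
\beq
\tfrac12\liminf|\epsilon|\ \le\ \kappa\ \le\ \tfrac12\limsup|\epsilon| . \label{keps}
\eeq
For the lower bound, note that if $|\epsilon|\ge2\lambda$ at late times, then one of $W=\pm m\omega$ satisfies \eq{ric}. For the upper bound we may assume that $\epsilon$ is bounded. Then $\int\omega\,dt=\infty$, since otherwise $\ln m\omega$ would be bounded and the background frozen. The angle defined by $\tan\varphi=\lambda\omega f/\dot f$ obeys $\dot\varphi=\omega(\lambda+\frac12\epsilon\sin2\varphi)$. It therefore increases without bound when $2\lambda>\limsup|\epsilon|$, and $f$ has infinitely many zeros.

When $\epsilon$ is irregular one can use a theorem of Hille~\cite{hille} on the equation $f''+F(x)f=0$, with $F\ge0$, on a half-line. It states that the equation is non-oscillatory if $\limsup x\int_x^\infty F<1/4$, and oscillatory if this upper limit exceeds $1$ or the lower limit exceeds $1/4$. If $\int A\,dt=\infty$, we take $x=\int_{t_0}^tA\,dt'$ and obtain
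\beq
\frac{1}{2\sqrt h}\le\kappa\le\frac1{\sqrt h},\qquad h=\limsup\int_{t_0}^tA\,dt'\int_t^TB\,dt', \label{hille}
\eeq
with equality on the left when the limit exists. If $\int B\,dt=\infty$, the dual statement holds. For example, $m=1$ and $\omega=(2+\sin t)/t^2$ give $\kappa=\infty$, although $\epsilon$ keeps changing sign.

\section{Exact results on the late time behavior}\label{sec:late}

\subsection{A solvable model}\label{sec:toy}

We begin with the model of constant $\epsilon$, which was solved in~\cite{mp1} and will turn out to be extremal. Take $m=1$ and $\omega=1/(2\kappa t)$ for $t\ge1$. Then $\epsilon=-2\kappa$, so by \eq{keps} the constant $\kappa$ is indeed the critical number.

For $\kappa<1$, Eqs.~(\ref{uchi}) have the solution
\beq
u=\omega,\qquad \cS=\kappa . \label{toy1}
\eeq
For $\kappa>1$ the classical solutions are $t^{(1\pm\gamma)/2}$, with $\gamma=\sqrt{1-\kappa^{-2}}$. In every state $Q$ is then asymptotic to a positive multiple of $t^{1+\gamma}$, and $P$ to a positive multiple of $t^{\gamma-1}$. Hence, at late times,
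\beq
K\propto t^\gamma,\qquad \nn\propto t^\gamma,\qquad 1-\cS\propto t^{-2\gamma}. \label{toy2}
\eeq
We shall see that no background with the same $\kappa$ maintains a larger correlation than \eq{toy1}, and that none which is not frozen has a smaller exponent than \eq{toy2}.

\subsection{What particle creation implies}

Suppose that the background is not frozen and that $\nn\to\infty$. Fix any $L>0$. By \eq{NK}, at late times $\dot K$ cannot vanish while $|K|\le L$. So whenever $K$ enters this band it moves monotonically, and it either leaves on the opposite side or stays inside and converges. If $K$ has no limit, finite or infinite, it must therefore cross every sufficiently wide band infinitely often. In that case $\limsup K=\infty$ and $\liminf K=-\infty$.

A finite limit can be excluded. If there were one, $\chi$ would be bounded and eventually monotonic, and \eq{uchi} would make $|Au-B/u|$ integrable. From Eqs.~(\ref{defN}) and (\ref{NK}),
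\beq
\frac{|Au-B/u|}{Au+B/u}=\frac{|AP-BQ|}{AP+BQ}=\left(1-\frac{1+K^2}{\cN^2}\right)^{1/2}\longrightarrow1,
\eeq
so $Au+B/u$ would be integrable as well. The first of Eqs.~(\ref{uchi}) then shows that $\ln u$ is bounded. Hence $A+B$ is integrable, contrary to our assumption. Since $\dot Q$ has the sign of $\cS$, we can combine this with the necessary conditions found in section~\ref{sec:form}:

\medskip\noindent
{\bf (I)} {\it If the background is not frozen and $\nn\to\infty$, then either $\cS\to1$, or $\cS\to-1$, or $\cS$ swings forever, with $\limsup\cS=1$ and $\liminf\cS=-1$. Consequently, in any background and any state, $|\cS|\to1$ if and only if three conditions hold: the background is not frozen, $\nn\to\infty$, and $\langle q^2\rangle$ is eventually monotonic.}
\medskip

One can also limit the time which a swinging $\cS$ spends away from $\pm1$. Put $e^\zeta=m\omega/u$. Then $\cN=\cosh\chi\cosh\zeta$, and Eqs.~(\ref{uchi}) become $\dot\chi=-2\omega\sinh\zeta$ and $\dot\zeta=\omega(\epsilon+2\cS\cosh\zeta)$. These give
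\beq
\frac1\omega\frac{d}{dt}(\cS\tanh\zeta)=-2\cN(1-\cS^2)^{3/2}+\frac{2}{\cosh\zeta}+\frac{\epsilon\,\cS}{\cosh^2\zeta}.
\eeq
Integrating over any interval, and using $|\cS\tanh\zeta|<1$, we get
\beq
\int_{t_1}^{t_2}\cN\,(1-\cS^2)^{3/2}\,\omega\,dt\ \le\ 1+\int_{t_1}^{t_2}\left(1+\tfrac12|\epsilon|\right)\omega\,dt . \label{sumrule}
\eeq
Thus, if $\epsilon$ is bounded and $\int\omega\,dt=\infty$, unbounded particle creation makes the average of $|\cS|$ with the weight $\omega\,dt$ tend to unity. Whether the correlation {\it persists} is a different matter, to which we now turn.

\subsection{An upper bound on the correlation for $\kappa<1$}

Suppose that, in some state, $|\cS|\ge s>0$ on $[t_1,T)$. By continuity $\cS$ has a fixed sign there. Put $W=u$ if this sign is positive, and $W=-u$ if it is negative. In either case \eq{uchi} gives
\beq
\dot W=-|\cS|\,(AW^2+B)\le-s\,(AW^2+B).
\eeq
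This is \eq{ric} with $\lambda=s$, so $s\le\kappa$. Together with (I), this proves:

\medskip\noindent
{\bf (II)} {\it In every background and every state,}
\beq
\liminf|\cS|\le\kappa . \label{ceiling}
\eeq
{\it In particular, if $\kappa<1$ then $|\cS|$ does not tend to unity in any state, and if also $\nn\to\infty$ then $\cS$ swings forever between values approaching $1$ and $-1$.}
\medskip

By \eq{toy1}, the bound is attained for each $0<\kappa<1$. Parametric resonance illustrates the second statement. For $m=1$ and periodic $\omega$, \eq{hille} gives $\kappa=0$. Inside a resonance band $\nn$ grows exponentially in every state, and yet $\cS$ returns to zero infinitely often.

\subsection{The rate of approach to classicality for $\kappa>1$}\label{sec:rate}

Now suppose that the background is not frozen and that \eq{ric} holds with some $\lambda\ge1$. By duality we may assume that
\beq
X(t)\equiv\int_{t_0}^tA\,dt'\longrightarrow\infty ,
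\eeq
and we take $t_1>t_0$. We first note that $W\ge0$. If $W$ were negative at some moment, it would remain so, while $d(1/W)/dt\ge\lambda A$ would force $1/W$ to become positive. It follows that $\lambda\int_{t_1}^TB\,dt\le W(t_1)$, so exactly one of $\int A\,dt$ and $\int B\,dt$ diverges.

Consider first $\lambda>1$, and put $\gamma=\sqrt{1-\lambda^{-2}}$. The idea, which is in the spirit of Agmon's estimates~\cite{agmon}, is to turn the margin $\lambda>1$ into a growth rate. Define
\beq
V=\frac W\lambda+\frac{\gamma^2}{2X}\ \ge0 . \label{defV}
\eeq
This is the average of $\lambda W$ and $1/(2X)$ with weights $\lambda^{-2}$ and $\gamma^2$. By convexity, $V^2\le W^2+\gamma^2/(4X^2)$. Also, $\dot V\le-AW^2-B-\gamma^2A/(2X^2)$ by \eq{ric}. Hence
\beq
\dot V+AV^2+B\le-\frac{\gamma^2A}{4X^2}. \label{Vineq}
\eeq
Let $D=C-VQ$, which is the covariance of $q$ and $p-Vq$. From \eq{mom},
\begin{align}
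\dot D&=A\,(P-2VC+V^2Q)-(\dot V+AV^2+B)\,Q \nonumber\\
&\ge A\left[\frac{\Delta^2+D^2}{Q}+\frac{\gamma^2Q}{4X^2}\right]\ \ge\ \gamma\,\frac{\dot X}{X}\sqrt{\Delta^2+D^2}. \label{Dineq}
\end{align}
The last step is the inequality of arithmetic and geometric means, and it removes the unknown $Q$. Integrating, and using $C\ge D$, we obtain for all $t\ge t_1$
\beq
\chi(t)\ \ge\ \sinh^{-1}\frac{D(t_1)}{\Delta}+\gamma\ln\frac{X(t)}{X(t_1)} . \label{rate}
\eeq
Bounds on $\cS$ and $\nn$ follow from $1-\cS\le2e^{-2\chi}$ and $\cN\ge\cosh\chi$.

For $\lambda=1$ this gives no growth, but one can use the standard properties of a non-principal solution~\cite{hartman} instead. Let $f_0$ be a classical solution which is positive on $[t_1,T)$. Then $f=f_0\,(1+\int_{t_1}^tAf_0^{-2}dt')$ is another, and $\int_{t_1}^TAf^{-2}dt\le1$. Let $g=m\dot f$ be its momentum. Since $g/f$ satisfies \eq{ric}, we have $g\ge0$. Since $\dot g=-Bf<0$, the momentum is positive and decreasing. So $f(t')\le f(t)+g(t)[X(t')-X(t)]$ for $t'>t$, which gives
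\beq
\frac{1}{f(t)g(t)}\le\int_t^T\frac{A}{f^2}\,dt'\longrightarrow0 .
\eeq
The operator $fp-gq$ is a constant of the motion, so its variance is constant. This variance is
\beq
Pf^2-2Cfg+Qg^2\ \ge\ 2fg\,(\sqrt{QP}-C)=2\Delta\,fg\,e^{-\chi}.
\eeq
Since $fg\to\infty$, we must have $\chi\to\infty$. We have shown:

\medskip\noindent
{\bf (III)} {\it Suppose that the background is not frozen and that \eq{lam} is non-oscillatory for some $\lambda\ge1$, as is the case when $\kappa>1$. Then exactly one of $\int_{t_0}^t dt'/m$ and $\int_{t_0}^tm\omega^2dt'$ diverges; call it $X(t)$. In every state, $\cS\to1$ if it is the first and $\cS\to-1$ if it is the second. If $\lambda>1$, then at late times}
\beq
1-|\cS|\le c_1X^{-2\gamma},\qquad \nn\ge c_2X^{\gamma},\qquad\gamma=\sqrt{1-\lambda^{-2}}, \label{rate2}
\eeq
{\it with positive constants $c_1,c_2$ which may depend on the state.}
\medskip

The model of section~\ref{sec:toy} is non-oscillatory at $\lambda=\kappa$, and \eq{toy2} shows that neither exponent can be improved. There is also an upper bound. When $X=\int^tA\,dt'$, Eqs.~(\ref{uchi}) give $d(1/u)/dt\ge\cS A$, so that $\dot\chi\le Au\le[1+o(1)]\dot X/X$. Letting $\lambda$ increase to $\kappa$ in \eq{rate}, we conclude that
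\beq
\sqrt{1-\kappa^{-2}}\ \le\ \liminf\frac{\ln|K|}{\ln X}\ \le\ \limsup\frac{\ln|K|}{\ln X}\ \le\ 1 . \label{expo}
\eeq
In the situation analyzed in~\cite{mp1}, where $m=1$, $T=\infty$ and $|\epsilon|\to\infty$, \eq{keps} gives $\kappa=\infty$. Hence $K=t^{1+o(1)}$, which confirms the exponent found there and extends it to all states.

The threshold $\kappa=1$ can go either way. For $m=1$ and $\omega=1/(2t)$ the classical equation is non-oscillatory, and $\cS\to1$ by (III). In Appendix A we construct a smooth background with $\kappa=1$ in which $\cS$ returns to zero infinitely often.

\subsection*{Example 1: The critical wavenumber of a Friedmann universe}

A mode of a minimally coupled scalar field of mass $M$, in a flat universe with scale factor $a(t)$, has $m=a^3$ and $\omega^2=k^2/a^2+M^2$.

For $M=0$, rescaling $\omega$ is the same as rescaling $k$. Therefore $\kappa=k_c/k$, where $k_c\in[0,\infty]$ depends only on $a(t)$. The modes are frozen if and only if $\int(a+a^{-3})dt<\infty$, which cannot happen if the universe lasts forever. In every other case, (II) and (III) show that {\it all modes with $0<k<k_c$ become classical in every state, while those with $k>k_c$ obey $\liminf|\cS|\le k_c/k$ in every state.} When $\int a\,dt=\infty$, the dual of \eq{hille} determines $k_c$ within a factor of two. In particular, all the modes become classical if and only if
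\beq
\int_{t_0}^ta\,dt'\int_t^T\frac{dt'}{a^3}\longrightarrow0 . \label{all}
\eeq
(This is the Kac--Krein condition for a string to have a discrete spectrum~\cite{kk}.) The condition involves no derivative of $a$, so the expansion need not accelerate at all late times. For $a\propto t^\alpha$ one finds $k_c=\infty$ if $\alpha>1$ and $k_c=0$ if $0<\alpha<1$, while $a=H_0t$ gives $k_c=H_0$.

For $M>0$, suppose only that $\dot a/a\to H_0>0$ as $t\to\infty$. Then $\epsilon\to3H_0/M$, and $\kappa=3H_0/(2M)$ for every $k$. The limiting mass found in~\cite{mijic} for exact de Sitter space thus applies to all such universes and all states. Lighter fields have $|K|\ge a^{2\nu-o(1)}$ with $\nu=(9/4-M^2/H_0^2)^{1/2}$, by \eq{expo}. Heavier fields obey $\liminf|\cS|\le3H_0/(2M)$.

\subsection*{Example 2: Particle creation in a frozen background}

In conformal time $\eta$, a massless mode has $m=a^2$ and $\omega=k$. Take $a\propto(-\eta)^{2/(1+3w)}$ with $\eta\to0^-$, corresponding to a constant equation of state $w$. The background is frozen when $|1+3w|>4$. This covers ekpyrotic contraction ($w>1$), where the failure of classicality was noticed in~\cite{tseng,bl}, and also phantom {\it expansion} with $w<-5/3$. In both cases $|\epsilon|\to\infty$, every mode leaves the Hubble radius and $\nn\to\infty$. Yet $|\cS|$ has a limit below unity in every state.

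The limit is easily found for the state which is the vacuum in the remote past. Its mode function is $f\propto x^\nu H^{(1)}_\nu(x)$, where $x=-k\eta$ and now $\nu=\frac12-2/(1+3w)$ lies in $(0,1)$. Up to a positive factor, the corresponding momentum is
\beq
g\propto-x^{1-\nu}H^{(1)}_{\nu-1}(x)=e^{-i\pi\nu}x^{1-\nu}H^{(1)}_{1-\nu}(x).
\eeq
For $\sigma>0$, the function $x^\sigma H^{(1)}_\sigma(x)$ tends to $-i$ times a positive number as $x\to0$. Since $\cS=\cos\arg(g/f)$, we get
\beq
\cS\longrightarrow\cos\pi\nu=\sin\frac{2\pi}{1+3w}.
\eeq
This can be arbitrarily small, although the particle number diverges.

\section{Coupled oscillators}\label{sec:many}

We now let $q$ and $p$ have $N$ components, and take
\beq
H=\tfrac12\,p\cdot A(t)p+\tfrac12\,q\cdot B(t)q .
\eeq
Here $A$ and $B$ are continuous, real, symmetric and positive definite. They need not commute with each other, or with themselves at different times. We define $\kappa$ by \eq{ric}, with $W$ symmetric and $AW^2$ read as $WAW$. The identity (\ref{picone}) holds with products read as quadratic forms, and again gives \eq{hardy}. Conversely, \eq{hardy} still implies $\kappa\ge\lambda$. Indeed, for any $\lambda'<\lambda$, the matrix solution $F$ which vanishes at some $t_2>t_1$, with $\dot F(t_2)=1$, is invertible thereafter, and $W=A^{-1}\dot FF^{-1}/\lambda'$ is a symmetric solution of the Riccati equation.

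The moments $Q,P,C$ are now matrices. The natural generalization of $|\cS|$ is the set of {\it canonical correlations}~\cite{hotelling}, which are the singular values $s_1\ge\dots\ge s_N$ of $Q^{-1/2}CP^{-1/2}$. The product $\prod_j(1-s_j^2)$ is the determinant of the full covariance matrix divided by $\det Q\det P$. A single measure built from such determinants was used in~\cite{crs}. Here we want to follow the $s_j$ separately.

They have a simple geometric meaning. Each classical solution $y=(f,g)$ of $\dot f=Ag$, $\dot g=-Bf$ defines a conserved observable $f\cdot p-g\cdot q$. The covariance of these observables is a time independent inner product on the $2N$-dimensional space of solutions. It is positive definite by the uncertainty relation. The coordinates at time $\tau$ correspond to the subspace $\Lambda_q(\tau)$ of solutions with $f(\tau)=0$, and the momenta to the subspace $\Lambda_p(\tau)$ with $g(\tau)=0$. The $s_j(\tau)$ are the cosines of the principal angles between these two subspaces. The state enters only through the inner product.

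The outcome is decided by two integers. Let
\beq
{\cal V}_A=\left\{x\in\mathbb R^N:\int x\cdot Ax\,dt<\infty\right\},\qquad r_A=N-\dim{\cal V}_A ,
\eeq
and define ${\cal V}_B$ and $r_B$ in the same way. We prove in Appendix B that, when $\kappa>1$, both $\Lambda_q(\tau)$ and $\Lambda_p(\tau)$ converge, and that their limits intersect in a subspace of dimension $r_A+r_B$. The principal angles depend continuously on the subspaces, and the number which vanish is the dimension of the intersection. Hence:

\medskip\noindent
{\bf (IV)} {\it If $\kappa>1$, all the canonical correlations converge, in every state. Exactly $r_A+r_B$ of them tend to unity, and the remaining $N-r_A-r_B$ have limits less than unity.}
\medskip

So the number of degrees of freedom which become classical can be read off from the integrals of $A$ and $B$, however the couplings vary in time. For $N=1$, this is the distinction between frozen backgrounds and the rest. The two limiting subspaces are known in the theory of differential equations as the principal solutions of the system and of its reciprocal~\cite{reid}. Conditions under which they coincide were studied by Ahlbrandt~\cite{ahlbrandt}. What (IV) requires is the dimension of their intersection in general.

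More can be said when the oscillators share a common mass, so that $A=1/m$ is a multiple of the identity. In a pure Gaussian state $\psi\propto\exp[\frac i2\,q\cdot(J+iY)q]$, the canonical correlations carry natural signs. If $K_j$ are the eigenvalues of $Y^{-1/2}JY^{-1/2}$, the $s_j$ are the moduli of $\cS_j=K_j/(1+K_j^2)^{1/2}$. In Appendix C we extend the two sharp bounds of the previous section:

\medskip\noindent
{\bf (V)} {\it Let $A=1/m$ and $X=\int_{t_0}^tdt'/m\to\infty$. If \eq{ric} holds with $\lambda>1$, then $1-s_j=O(X^{-2\gamma})$ for all $j$ and in every state, where $\gamma=\sqrt{1-\lambda^{-2}}$. For any $\kappa$, every pure Gaussian state satisfies $\liminf\,\min_j\cS_j\le\kappa$.}
\medskip

The signs in the last statement cannot be dropped, as the following example shows.

\subsection*{Example 3: A rotating trap}

Take $N=2$ and $m=1$, and let $B(t)$ be the matrix ${\rm diag}(1,5)$ rotating with unit angular velocity. Since $B\ge1$ at all times, $\kappa=0$. The canonical correlations are unchanged if we pass to the rotating frame, in which
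\beq
\dot q_1=p_1+q_2,\qquad\dot q_2=p_2-q_1,\qquad\dot p_1=p_2-q_1,\qquad\dot p_2=-p_1-5q_2 .
\eeq
The operator $b=p_1-q_2$ is conserved, and $\ddot q_2=-8q_2-2b$. So
\beq
q_2=-\tfrac14b+b_1\cos\sqrt8\,t+b_2\sin\sqrt8\,t ,
\eeq
where $b,b_1,b_2$ are linearly independent observables. It follows that $q_1$ and $p_2$ both equal $\frac12bt+O(1)$. The plane spanned by $q_1,q_2$ and the plane spanned by $p_1,p_2$ are therefore both within $O(1/t)$ of the plane spanned by $b$ and $q_2$. Thus $s_1,s_2\to1$, although $\kappa=0$. Here each coordinate becomes correlated with the {\it other} momentum, which is a possibility that a single oscillator does not have.

\section{Discussion}\label{sec:disc}

We have determined how particle creation is related to the growth of phase space correlations, without assuming a form for the background or for the state. The results for a single oscillator are collected in the table below.

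\begin{center}
{\scriptsize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\kappa<1$ & $\kappa=1$ & $\kappa>1$, not frozen & Frozen \\
\hline
$\nn$ & May or may not diverge & Diverges if the classical & Diverges, with exponent & Diverges if and only \\
 & & equation is non-oscillatory & at least $\sqrt{1-\kappa^{-2}}$ & if $|\ln m\omega|\to\infty$ \\
\hline
$\cS$ & $\liminf|\cS|\le\kappa$; swings & Tends to $\pm1$ if non-oscillatory; & Tends to $\pm1$ & Has a limit strictly \\
 & forever if $\nn\to\infty$ & can fail to do so otherwise & in every state & between $-1$ and $1$ \\
\hline
Examples & Parametric resonance; & $\omega=1/(2t)$; & Light fields in & Ekpyrotic contraction; \\
 & heavy fields in de Sitter & Appendix A & de Sitter & expansion with $w<-5/3$ \\
\hline
\end{tabular}
}
\end{center}

The conclusion of~\cite{mp1} thus holds in general in a weak form: outside the frozen class, $\nn\to\infty$ always implies $\limsup|\cS|=1$. The strong form, $|\cS|\to1$, is decided by $\kappa$ and not by the particle number. Exponential particle creation in a resonance band does not produce a lasting correlation, while an arbitrarily weak power law with $\kappa$ just above unity does. When $|\epsilon|$ has a limit, the dividing value is $|\epsilon|=2$.

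Some limitations should be kept in mind. At $\kappa=1$, with oscillatory classical solutions, our only criterion is (I), which refers to the evolving state. For coupled oscillators with $\kappa\le1$ we have no general formula for the number of correlations which saturate, and Example 3 shows that new mechanisms appear there.

Finally, $\cS$ and $\nn$ both depend on the choice of canonical variables, as does squeezing in general~\cite{abr}. Our statements apply to any choice in which the Hamiltonian has the form assumed here. They concern one particular notion of classicality in a closed system, and say nothing about decoherence or the outcome of measurements.

\section*{APPENDIX}
\setcounter{subsection}{0}

\subsection{A background with $\kappa=1$ in which $\cS$ keeps returning to zero}

Let $m=1$, $t\ge1$, and
\beq
\omega^2=t^{-4}+\sum_{j\ge1}c_j\,\phi(t-t_j),
\eeq
where $\phi\ge0$ is smooth, is supported in $[0,1]$ and has unit integral. Fix a pure Gaussian state, and put $J=C/Q$ and $Y=1/(2Q)$. By \eq{mom}, the function $Z=J+iY$ obeys $\dot Z=-Z^2-\omega^2$. We choose the pulses one at a time, writing $\tau_j=t_j+1$ and $\tau_0=1$.

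Suppose that only the first $j-1$ pulses are present. The late time solutions are then $t\cos(1/t)$ and $t\sin(1/t)$, so $tJ\to1$ and $Y=O(t^{-2})$. Add a pulse at a large time $t_j$, with strength $0\le c\le2/t_j$. During this pulse $Z$ remains $O(1/t_j)$, and hence
\beq
J(\tau_j)=J(t_j)-c+O(t_j^{-2}).
\eeq
By continuity there is a strength $c_j=[1+o(1)]/t_j$ for which $J(\tau_j)=0$. We take $t_j$ so large that $t_j>\tau_{j-1}$, $c_j\tau_j\le1+1/j$ and $\tau_j\ge j^2\tau_{j-1}$. Then $\cS(\tau_j)=0$ for every $j$, and (III) shows that $\kappa\le1$.

For the reverse inequality, let $f$ have compact support in $(\tau_{i-1},\infty)$, with $i\ge2$, and put $e_j^2=\int_{\tau_{j-1}}^{\tau_j}\dot f^2dt$. On the $j$th pulse, the Cauchy--Schwarz inequality gives
\beq
|f|\le\sum_{l=i}^j\sqrt{\tau_l}\,e_l\le\sqrt{\tau_j}\,\sum_{l=i}^j i^{\,l-j}e_l .
\eeq
We apply Young's convolution inequality to the pulses, and Hardy's inequality $\int f^2t^{-2}dt\le4\int\dot f^2dt$ to the term $t^{-4}$. The result is
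\beq
\int\omega^2f^2dt\le\left[\frac{1+1/i}{(1-1/i)^2}+\frac{4}{\tau_{i-1}^2}\right]\int\dot f^2dt .
\eeq
The bracket tends to $1$ as $i\to\infty$. By the remark following \eq{hardy}, $\kappa\ge1$.

\subsection{Counting the correlations which saturate}

Fix $1<\lambda<\kappa$ and a symmetric $W$ satisfying \eq{ric} on $[t_1,T)$. Since $\dot W<0$, each ordered eigenvalue of $W$ is strictly decreasing. After increasing $t_1$, we may therefore assume that $W$ is invertible throughout. Then $-W^{-1}$ satisfies the dual inequality, and \eq{hardy} holds together with its dual.

Let ${\cal H}$ be the real Hilbert space of pairs $y=(f,g)$ of vector functions on $(t_1,T)$, with the norm
\beq
\|y\|^2=\int_{t_1}^T(f\cdot Bf+g\cdot Ag)\,dt .
\eeq
For $0\le\mu\le1$, let $L_\mu$ be the space of solutions of $\dot f=\mu Ag$, $\dot g=-\mu Bf$ which belong to ${\cal H}$. Thus $L_1$ consists of the physical solutions whose energy has a finite time integral. Put $r=r_A+r_B$.

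{\it The dimension of $L_1$.} For $\mu=0$ the solutions are constant, so $L_0={\cal V}_B\oplus{\cal V}_A$ and $\dim L_0=2N-r$. We show that the dimension is independent of $\mu$, by the usual argument for the constancy of a deficiency index~\cite{ag}. On smooth pairs of compact support in $(t_1,T)$, define
\beq
{\cal D}(f,g)=(-B^{-1}\dot g,\ A^{-1}\dot f).
\eeq
By \eq{hardy} and its dual, $\|{\cal D}\phi\|\ge\lambda\|\phi\|$, and so $\|({\cal D}-\mu)\phi\|\ge(\lambda-1)\|\phi\|$. Integration by parts shows that $L_\mu$ is the orthogonal complement of the range of ${\cal D}-\mu$.

Suppose that $\dim L_\mu>\dim L_{\mu'}$. Then there is a unit vector $y\in L_\mu$ orthogonal to $L_{\mu'}$. It can be written as $y=\lim({\cal D}-\mu')\phi_k$, where $\limsup\|\phi_k\|\le1/(\lambda-1)$. Since $y$ is orthogonal to $({\cal D}-\mu)\phi_k$,
\beq
1=\lim\,\langle y,({\cal D}-\mu')\phi_k\rangle=(\mu-\mu')\lim\,\langle y,\phi_k\rangle\le\frac{|\mu-\mu'|}{\lambda-1}.
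\eeq
So the dimension is locally constant, and
\beq
\dim L_1=2N-r. \label{dimL}
\eeq

{\it Convergence of the subspaces.} Let $\tau>t_1$, and let $f$ be any function with $f(t_1)=x$ and $f(\tau)=0$. With $\gamma^2=1-\lambda^{-2}$, \eq{picone} gives
\beq
I_\tau[f]\equiv\int_{t_1}^\tau(\dot f\cdot A^{-1}\dot f-f\cdot Bf)\,dt\ \ge\ \gamma^2\int_{t_1}^\tau\dot f\cdot A^{-1}\dot f\,dt-\frac1\lambda\,x\cdot W(t_1)x . \label{coer}
\eeq
For a solution $(f,g)\in\Lambda_q(\tau)$, we have $I_\tau=-x\cdot g(t_1)$. If $x=0$, \eq{coer} shows that the solution vanishes. As $\Lambda_q(\tau)$ has dimension $N$, it therefore contains exactly one solution $y_\tau=(f_\tau,g_\tau)$ for each $x$. Write $g_\tau(t_1)=-G_\tau x$. The matrix $G_\tau$ is symmetric, because the conserved Wronskian
\beq
\Omega(y,\hat y)=f\cdot\hat g-g\cdot\hat f
\eeq
vanishes on $\Lambda_q(\tau)$.

By \eq{coer}, $I_\tau$ is non-negative on functions which vanish at both ends. So $f_\tau$ minimizes $I_\tau$ for its boundary values, and the minimum is $x\cdot G_\tau x$. Extending $f_\tau$ by zero to a longer interval shows that $G_\tau$ does not increase with $\tau$. It is bounded below by $-W(t_1)/\lambda$, and hence converges. Thus $\Lambda_q(\tau)$ converges to an $N$-dimensional subspace $\Lambda_q$. For fixed $x$, the solution $y_\tau$ converges, uniformly on compact intervals, to the solution $y=(f,g)\in\Lambda_q$ with $f(t_1)=x$.

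{\it The limit lies in $L_1$.} As $\tau\to T$, the quantity $I_\tau[f_\tau]$ stays bounded. By \eq{coer} so does $\int_{t_1}^\tau g_\tau\cdot Ag_\tau\,dt$, and therefore so does $\int_{t_1}^\tau f_\tau\cdot Bf_\tau\,dt$. The functions $y_\tau$, cut off at $t=\tau$, are thus bounded in ${\cal H}$. It follows that $y\in L_1$, and that they converge weakly to $y$.

Now take any $\hat y\in L_1$. Integrating $d(f_\tau\cdot\hat g)/dt$ and using $f_\tau(\tau)=0$, we get
\beq
0=x\cdot\hat g(t_1)+\int_{t_1}^\tau(g_\tau\cdot A\hat g-f_\tau\cdot B\hat f)\,dt .
\eeq
Weak convergence allows us to pass to the limit:
\beq
0=x\cdot\hat g(t_1)+\int_{t_1}^T(g\cdot A\hat g-f\cdot B\hat f)\,dt=\lim_{t\to T}f\cdot\hat g . \label{bc}
\eeq
By duality, $\Lambda_p(\tau)$ converges to a subspace $\Lambda_p\subset L_1$, and $g\cdot\hat f\to0$ for all $y\in\Lambda_p$ and $\hat y\in L_1$.

{\it The intersection.} Both $\Lambda_q$ and $\Lambda_p$ are $N$-dimensional subspaces of $L_1$, so \eq{dimL} gives $\dim(\Lambda_q\cap\Lambda_p)\ge r$. Conversely, let $y\in\Lambda_q\cap\Lambda_p$ and $\hat y\in L_1$. By \eq{bc} and its dual, the constant $\Omega(y,\hat y)$ tends to zero, and so it vanishes. Since $\Omega$ is non-degenerate, the solutions which are $\Omega$-orthogonal to $L_1$ form a space of dimension $2N-\dim L_1=r$. Therefore $\dim(\Lambda_q\cap\Lambda_p)=r$, which completes the proof of (IV).

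\subsection{Bounds for oscillators with a common mass}

{\it The rate.} For a fixed unit vector $x$, the function $v=x\cdot Wx$ obeys $\dot v\le-\lambda Av^2$. So $W\ge0$, as in section~\ref{sec:rate}. The matrix $V$ of \eq{defV} then satisfies $V\ge0$ and \eq{Vineq}, as matrix inequalities. For a classical solution $y=(f,g)$, put $E=f\cdot(g-Vf)$. Then
\beq
\dot E\ \ge\ A\left[|g-Vf|^2+\frac{\gamma^2|f|^2}{4X^2}\right]\ \ge\ \gamma\,\frac{\dot X}{X}\,|E| .
\eeq
On $\Lambda_q(t_1)$ we have $E(t_1)=0$. The first inequality makes $E(t_2)$ a positive definite form on this subspace, for any fixed $t_2>t_1$. The second then gives
\beq
f\cdot g\ \ge\ E\ \ge\ c\,X^\gamma|y|^2\qquad\text{for }y\in\Lambda_q(t_1),\ t\ge t_2, \label{fg}
\eeq
with $c>0$, for any fixed norm $|y|$ on the space of solutions.

Take a pure Gaussian state, and let $|y|^2$ be twice the variance of $f\cdot p-g\cdot q$. At any time, in terms of $\alpha=Y^{1/2}f$ and $\beta=Y^{-1/2}(g-Jf)$,
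\beq
|y|^2=|\alpha|^2+|\beta|^2,\qquad f\cdot g=\alpha\cdot Y^{-1/2}JY^{-1/2}\alpha+\alpha\cdot\beta .
\eeq
Let $K_{\min}$ be the least of the $K_j$. The solutions for which $\alpha$ lies along a chosen eigenvector belonging to $K_{\min}$ form a space of dimension $N+1$. This space contains a non-zero element of $\Lambda_q(t_1)$, for which $f\cdot g\le[\max(K_{\min},0)+\frac12]\,|y|^2$. By \eq{fg}, $K_{\min}\ge cX^\gamma-\frac12$ at late times. Hence $(1-s_N^2)^{1/2}=O(X^{-\gamma})$ in this state.

The quantity $(1-s_N^2)^{1/2}$ is the maximum of ${\rm dist}(y,\Lambda_p(t))/|y|$ over non-zero $y\in\Lambda_q(t)$. A change of state replaces the norm by an equivalent time independent one, and so changes this quantity by a bounded factor. The estimate therefore holds in every state.

{\it The upper bound.} In a pure Gaussian state, the Schr\"odinger equation gives
\beq
\dot J=-A(J^2-Y^2)-B,\qquad\dot Y=-A(JY+YJ).
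\eeq
Suppose that all $\cS_j\ge s>0$ on $[t_1,T)$. This means that $J\ge K_0Y$, where $K_0=s/\sqrt{1-s^2}$. The largest eigenvalue $Y_1$ of $Y$ is locally Lipschitz. Wherever it is differentiable, and with $x$ a corresponding unit eigenvector,
\beq
\dot Y_1=x\cdot\dot Yx=-2AY_1\,x\cdot Jx\le-2AK_0Y_1^2 .
\eeq
Hence $Y_1\le1/(2K_0X_1)$, where $X_1=\int_{t_1}^tA\,dt'$.

We now use \eq{picone} with $\lambda=1$ and $W=J$, followed by Hardy's inequality in the variable $X_1$. For $f$ of compact support in $(t_1,T)$, this gives
\beq
\int(m|\dot f|^2-f\cdot Bf)\,dt\ \ge\ -\int A|Yf|^2dt\ \ge\ -\frac{1}{K_0^2}\int\frac{A|f|^2}{4X_1^2}\,dt\ \ge\ -\frac1{K_0^2}\int m|\dot f|^2dt .
\eeq
Since $1+K_0^{-2}=s^{-2}$, this is \eq{hardy} with $\lambda=s$. Therefore $s\le\kappa$, which completes the proof of (V).

\end{document}
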